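\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Coess}{\operatorname{Coess}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Open Borel Orbits and Schubert Varieties Defined by Inclusions]{Open Borel Orbits in Conormal Bundles and Schubert Varieties Defined by Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

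\begin{abstract}
Mellit conjectured that, for a smooth Schubert variety $X(w)\subseteq \GL_n/B$, the conormal bundle to a Schubert cell $C(v)\subseteq X(w)$ has an open $B$-orbit exactly when $X(w_0v)$ is smooth along $C(w_0w)$. Aoki proved this whenever $X(w)$ is factorial. We find the optimal hypothesis: the equivalence holds for all $v\preceq w$ if and only if $X(w)$ is defined by inclusions, that is, $w$ avoids $4231$, $35142$, $42513$ and $351624$. For arbitrary $w$, when $X(w_0v)$ is smooth along $C(w_0w)$, we compute the codimension of a generic orbit and bound it by the amount by which the rank conditions of $X(w)$ differ from inclusions. The main tool is a formula for the linear coefficient of a Kazhdan--Lusztig polynomial in terms of winding numbers.
\end{abstract}

\maketitle

{\footnotesize MSC2020: 14M15, 05E14, 05C38\par
Key Words and Phrases: Schubert varieties, conormal bundles, pattern avoidance, Kazhdan--Lusztig polynomials\par}

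\section{Introduction}

Let $B$ be the group of upper triangular matrices in $G=\GL_n(\CC)$. For $w\in S_n$, the $B$-orbit of the point $e_w=wB/B$ is the Schubert cell $C(w)$, and its closure in $G/B$ is the Schubert variety $X(w)$. We denote the Bruhat order by $\preceq$ and its largest element by $w_0$. For $v\preceq w$, the group $B$ acts on the conormal bundle to $C(v)$ in $X(w)$, and one may ask whether there is an open orbit. The question comes from the study of rigid modules over preprojective algebras \cite{GLS} and of representations of $p$-adic general linear groups \cite{LM18}. It is tied to the singularities of a different Schubert variety through the following statement about the pair $(v,w)$:
\begin{equation}\tag{M}\label{eq:M}
\parbox{0.8\textwidth}{the conormal bundle to $C(v)\subseteq X(w)$ has an open $B$-orbit if and only if $X(w_0v)$ is smooth at $e_{w_0w}$.}
\end{equation}
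Lapid--M\'inguez \cite{LM18} proved \eqref{eq:M} when $w$ avoids $231$. Mellit conjectured it for all smooth $X(w)$ \cite[Conjecture 6.2]{LM25}. Aoki \cite[Theorem 1.2]{Aoki} recently proved \eqref{eq:M} for all factorial $X(w)$, which settles the conjecture.

Our main result determines exactly which $w$ are allowed. Regard points of $G/B$ as flags $F_\bullet$, and let $\CC^q\subseteq\CC^n$ be the span of the first $q$ basis vectors. Following Gasharov--Reiner \cite{GR}, we say that $X(w)$ is \emph{defined by inclusions} if it is cut out by conditions of the form $F_p\subseteq \CC^q$ and $\CC^q\subseteq F_p$.

\begin{theorem}\label{thm:main}
For $w\in S_n$, the following are equivalent.
\begin{enumerate}
\item Statement \eqref{eq:M} holds for every $v\preceq w$.
\item $X(w)$ is defined by inclusions.
\item $w$ avoids $4231$, $35142$, $42513$ and $351624$.
\end{enumerate}
\end{theorem}

The equivalence of (2) and (3) is due to Gasharov--Reiner. The same class appears in work on rook placements \cite{Sjostrand} and on inversion arrangements \cite{HLSS}. It strictly contains the factorial class, which is described by patterns in \cite{BMB}. For example, if $w=[k+1,\dots,n,1,\dots,k]$ with $2\le k\le n-2$, then $X(w)$ is defined by inclusions and is not factorial.

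The implication (2)$\Rightarrow$(1) comes from a quantitative statement with no hypothesis on $X(w)$. Put $\rho_w(p,q)=\#\{i\le p:w(i)\le q\}$, so that $X(w)$ is cut out by the conditions $\dim(F_p\cap\CC^q)\ge\rho_w(p,q)$. By Fulton \cite{Fulton}, it suffices to impose those indexed by the \emph{coessential set}
\[
\Coess(w)=\{(p,q)\in[n-1]^2: w(p)\le q<w(p+1),\ w^{-1}(q)\le p<w^{-1}(q+1)\}.
\]
The condition at $(p,q)$ is an inclusion exactly when
\[
\delta_w(p,q)=\min(p,q)-\rho_w(p,q)
\]
is zero. Let
\[
\mcT(v,w)=\{(p,q)\in\Coess(w):\rho_v(p,q)=\rho_w(p,q)\},
\]
and let $c(v,w)$ be the least codimension of a $B$-orbit in the conormal bundle to $C(v)\subseteq X(w)$. Aoki attached graphs $\mcG_j(v,w)$ to the pair and showed that $c(v,w)=0$ if and only if they are all forests \cite[Theorem 5.4]{Aoki}. The first of them is the atom graph of Tsukerman--Williams \cite{TW}. The others are defined in \cite{Aoki} when the first is a forest, and we extend their definition in Section~\ref{sec:codim}. We write $b_1$ for the first Betti number of a graph.

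\begin{theorem}\label{thm:codim}
Let $v\preceq w$ be any pair such that $X(w_0v)$ is smooth at $e_{w_0w}$. Then
\[
c(v,w)=\sum_{j\ge1}b_1(\mcG_j(v,w))\le\sum_{(p,q)\in\mcT(v,w)}\delta_w(p,q).
\]
\end{theorem}

The inequality is sharp: for every $k\ge 1$ there is a pair in $S_{4k}$ for which both sides equal $k$ (Remark~\ref{rem:sharp}).

The difficulty in passing beyond factorial varieties is to control the cycles of $\mcG_1(v,w)$. Aoki compares this graph with $\mcG_1(w_0w,w_0v)$, which is a forest when $X(w)$ is factorial. We instead draw $\mcG_1(v,w)$ in the plane and record how its cycles wind around the elements of $\mcT(v,w)$. This leads to the following formula, which may be useful elsewhere.

\begin{theorem}\label{thm:KL}
For all $v\preceq w$, the linear coefficient of the Kazhdan--Lusztig polynomial $P_{w_0w,w_0v}$ is the dimension of the space of cycles of $\mcG_1(v,w)$ that have winding number zero around every element of $\mcT(v,w)$.
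\end{theorem}

Section~\ref{sec:prelim} fixes notation and states the results we quote. In Section~\ref{sec:codim}, we compute $c(v,w)$ from the graphs. In Section~\ref{sec:KL}, we prove Theorem~\ref{thm:KL}. In Section~\ref{sec:main}, we prove Theorems~\ref{thm:codim} and~\ref{thm:main}, and we show that the factorial case of \eqref{eq:M} fails in type $D_4$.

\begin{remark}
The ``only if'' half of \eqref{eq:M} holds for all pairs by \cite[Theorem 3.12]{Aoki}, and we use that result. Section~\ref{sec:codim} builds on Aoki's use of incidence matrices; see also Lapid \cite{Lapid} for a forest criterion when $w=w_0$. The idea of using the linear Kazhdan--Lusztig coefficient in this problem is also from \cite{Aoki}. That coefficient was studied by Dyer \cite{Dyer}, by Patimo \cite{Patimo} using moment graphs, and by Barkley--Gaetz--Lam \cite{BGL}. Our functions $f_{pq}$ in Section~\ref{sec:KL} are sections over a moment graph; what we need beyond these papers is that these explicit sections suffice to compute the coefficient.
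\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

Permutations are written in one-line notation, $s_{ab}$ is the transposition of $a$ and $b$, and $[v,w]$ is a Bruhat interval. Given $v\in S_n$, define a partial order on $[n]=\{1,\dots,n\}$ by letting $a<_vb$ if $a<b$ and $v(a)<v(b)$. Its intervals are denoted by $[a,b]_v$. For $a<b$, we have $v\prec vs_{ab}$ if and only if $a<_vb$, and $vs_{ab}$ covers $v$ if and only if $b$ covers $a$ for $<_v$ \cite[Lemma 2.1.4]{BB}. For $v\preceq w$, put
\[
R(v,w)=\{(a,b):a<_vb,\ vs_{ab}\preceq w\}.
\]

The stabilizer of $e_v$ in $B$ is $B_v=B\cap vBv^{-1}$. Its Lie algebra $\mathfrak b_v$ is the associative algebra spanned by the matrix units in the positions $(v(a),v(b))$ with $a\le_vb$. The conormal bundle to $C(v)\subseteq X(w)$ is $B\times^{B_v}N$, where $N$ is dual to $T_{e_v}X(w)/T_{e_v}C(v)$.

By Lakshmibai--Seshadri \cite{LS}, the Zariski tangent space $T_{e_v}X(w)$ has a basis given by the matrix units in the positions $(v(b),v(a))$ with $a<b$ and $vs_{ab}\preceq w$. Using the trace form, we therefore identify $N$ with the nilpotent radical of $\mathfrak b_v$ modulo the span $K$ of the matrix units indexed by the pairs $a<_vb$ outside $R(v,w)$. The action of $B_v$ is by conjugation (see \cite[Section 2.1]{Aoki}).

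We quote two theorems. The first rests on the description of the singular locus by Billey--Warrington \cite{BW}.

\begin{theorem}[{\cite[Theorem 3.12]{Aoki}}]\label{thm:aoki}
Let $v\preceq w$. If $X(w_0v)$ is singular at $e_{w_0w}$, then $c(v,w)>0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.2]{GR}}]\label{thm:GR}
The variety $X(w)$ is defined by inclusions if and only if $\delta_w$ vanishes on $\Coess(w)$, if and only if $w$ avoids $4231$, $35142$, $42513$ and $351624$.
\end{theorem}

\subsection{Bruhat Pictures}

A \emph{box} is a pair $(p,q)\in\{0,\dots,n\}^2$; it lies in row $p$ and column $q$. Let $d_{v,w}=\rho_v-\rho_w$. Then $v\preceq w$ if and only if $d_{v,w}\ge0$ at every box \cite[Theorem 2.1.5]{BB}. As in \cite{BW}, we call a box \emph{shaded} for the pair $v\preceq w$ if $d_{v,w}$ is positive there. Boxes with $p$ or $q$ in $\{0,n\}$ are unshaded, and $\mcT(v,w)$ is the set of unshaded coessential boxes. At an unshaded box, $\rho_u$ takes the same value for all $u\in[v,w]$.

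For $a<_vb$, the difference $\rho_v-\rho_{vs_{ab}}$ is the indicator function of the rectangle
\[
\mcA_{ab}=\{(p,q):a\le p<b,\ v(a)\le q<v(b)\}.
\]
So $(a,b)\in R(v,w)$ if and only if all of $\mcA_{ab}$ is shaded. In particular,
\begin{equation}\label{eq:convex}
(a,b)\in R(v,w)\ \text{ and }\ a\le_va'<_vb'\le_vb\quad\Longrightarrow\quad(a',b')\in R(v,w).
\end{equation}

It follows that $K$ is a two-sided ideal of $\mathfrak b_v$. The algebra $A=\mathfrak b_v/K$ has a basis of elements $e_{ab}$, with $a=b$ or $(a,b)\in R(v,w)$. We have $e_{ab}e_{bc}=e_{ac}$ when $e_{ac}$ is a basis element, and all other products of basis elements are zero. The space $N\subseteq A$ is spanned by the $e_{ab}$ with $a\ne b$. The orbit of $x\in N$ has tangent space $[A,x]$. Writing $A^x$ for the centralizer of $x$, we get
\begin{equation}\label{eq:c}
c(v,w)=\min_{x\in N}\dim N/[A,x]=\min_{x\in N}\dim A^x-n.
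\end{equation}
The minimum is attained on a dense open subset of $N$.

\section{The Codimension of a Generic Orbit}\label{sec:codim}

In this section, we prove the equality in Theorem~\ref{thm:codim}, and we show that under its hypothesis the cycle spaces of all the graphs embed in that of the first.

\subsection{The Graphs and Their Cycles}

Let $E_0=\{(a,a):a\in[n]\}$, and let $E_1$ be the set of $(a,b)\in R(v,w)$ such that $b$ covers $a$. Thus $E_1$ indexes the atoms of $[v,w]$. We call the pair $(v,w)$ \emph{thin} if $[a,b]_v$ is a chain for every $(a,b)\in R(v,w)$. For a thin pair, let $E_j$ be the set of $(a,b)\in R(v,w)$ for which this chain has $j+1$ elements. We identify $(a,b)$ with its chain.

\begin{definition}
Suppose that $j=1$, or that $j\ge2$ and $(v,w)$ is thin. Let $\sigma,\tau:E_j\to E_{j-1}$ delete the last and the first element of a chain, respectively. These maps are well defined by \eqref{eq:convex}. The directed graph $\mcG_j(v,w)$ has vertex set $E_{j-1}$, edge set $E_j$, source map $\sigma$ and target map $\tau$. Extending $\sigma$ and $\tau$ linearly, its space of \emph{cycles} is
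\[
Z_j=\ker\bigl(\sigma-\tau:\CC^{E_j}\to\CC^{E_{j-1}}\bigr),
\]
and $b_1(\mcG_j(v,w))=\dim Z_j$.
\end{definition}

If $\mcG_1(v,w)$ is a forest, then the pair is thin, and these are the graphs of \cite{Aoki} up to isolated vertices. The next proposition refines \cite[Corollary 3.5 and Proposition 4.4]{Aoki}.

\begin{proposition}\label{prop:codim}
Let $v\preceq w$.
\begin{enumerate}
\item We have $c(v,w)\ge\dim Z_1$.
\item If $(v,w)$ is thin, then $c(v,w)=\sum_{j\ge1}\dim Z_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $x=\sum x_{ab}e_{ab}\in N$ and $y=\sum y_{ab}e_{ab}\in A$. For $(a,b)\in E_1$, the coefficient of $e_{ab}$ in $[y,x]$ is $(y_{aa}-y_{bb})x_{ab}$. Hence the projection of $[A,x]$ to $\CC^{E_1}$ has dimension at most the rank of $\sigma-\tau$, which is $|E_1|-\dim Z_1$.

(2) Let $k_j$ be the number of connected components of $\mcG_j(v,w)$. Then $\dim Z_j=|E_j|-|E_{j-1}|+k_j$, so $\sum_j\dim Z_j=\sum_jk_j-n$. By \eqref{eq:c}, we must show that the minimum of $\dim A^x$ is $\sum_jk_j$.

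By thinness, $A$ is a graded algebra whose degree $j$ part $A_j$ is spanned by the $e_{ab}$ with $(a,b)\in E_j$. First take $x=\sum_{(a,b)\in E_1}e_{ab}$. For $y\in A_{j-1}$, viewed as a function on $E_{j-1}$, the coefficient of $\gamma\in E_j$ in $[y,x]\in A_j$ is $y(\sigma\gamma)-y(\tau\gamma)$. So $y$ commutes with $x$ exactly when it is constant on the components of $\mcG_j(v,w)$. This gives $\dim A^x=\sum_jk_j$.

For the lower bound, it suffices to treat those $x\in N$ with $x_{ab}\ne0$ for all $(a,b)\in E_1$, since they are dense. Fix $j\ge0$. Given a chain in $E_i$ with $i\ge j$, its subintervals with $j+1$ elements form a path in $\mcG_{j+1}(v,w)$, so they lie in a single component $C$. Let $J_C$ be the span of the basis elements assigned to $C$ in this way. Each $J_C$ is a two-sided ideal, and
\[
\bigoplus_{i\ge j}A_i=\bigoplus_CJ_C.
\]
Write $x^j=\sum_Cy_C$ with $y_C\in J_C$. Since $[x^j,x]=0$ and $[y_C,x]\in J_C$, every $y_C$ commutes with $x$. The coefficient in $x^j$ of a chain in $E_j$ is the product of the $x_{ab}$ along it, which is nonzero. So the lowest homogeneous part of $y_C$ has degree $j$, and its support is the vertex set of $C$. As $j$ and $C$ vary, we obtain $\sum_jk_j$ linearly independent elements of $A^x$.
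\end{proof}

\subsection{Consequences of Smoothness}

The fixed point argument in the next proof is standard; compare Billey--Braden \cite{BilleyBraden}.

\begin{lemma}\label{lem:patterns}
Suppose that $X(w_0v)$ is smooth at $e_{w_0w}$. Then $(v,w)$ is thin, and there are no $(a,b),(a',b')\in R(v,w)$ with
\begin{equation}\label{eq:2143}
a<a'<b<b'\quad\text{and}\quad v(a')<v(a)<v(b')<v(b).
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be a set of four positions, and write $\bar u\in S_4$ for the pattern of a permutation $u$ on $I$. If $u$ agrees with $v$ outside $I$, then
\begin{equation}\label{eq:flatten}
d_{v,u}(p,q)=d_{\bar v,\bar u}\bigl(|I\cap[p]|,\,|v(I)\cap[q]|\bigr).
\end{equation}
In particular, $v\preceq u$ if and only if $\bar v\preceq\bar u$.

We claim that if such a $u$ lies in $[v,w]$, then $X(w_0\bar v)$ is smooth at $e_{w_0\bar u}$, where $w_0$ is now taken in $S_4$. Since the singular locus is closed and $B$-stable, $X(w_0v)$ is smooth at $e_{w_0u}$. Let $S$ be the torus of diagonal matrices whose entries indexed by $w_0v(I)$ are equal. The connected component of $(G/B)^S$ through $e_{w_0v}$ is a flag variety of $\GL_4$. Its Schubert cells are its intersections with the cells $C(w_0u')$, for $u'$ agreeing with $v$ outside $I$. Hence it meets $X(w_0v)$ in $X(w_0\bar v)$. The claim follows, because the fixed locus of a torus in a smooth variety is smooth.

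By the tangent space formula, $X(4231)$ is singular at $e_{2143}$ and $X(3412)$ is singular at $e_{1324}$. So for $u\in[v,w]$ as above, $(\bar v,\bar u)$ is neither $(1324,3412)$ nor $(2143,4231)$. On the boxes of $[3]^2$, we have
\[
d_{1324,3412}=\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix},\qquad
d_{2143,4231}=\begin{pmatrix}0&1&1\\1&1&1\\1&1&0\end{pmatrix}.
\]

Suppose that $(a,b)\in R(v,w)$ and that $[a,b]_v$ contains two incomparable elements. Together with $a$ and $b$, they form a set $I$ with $\bar v=1324$. Take $u$ with $\bar u=3412$. By \eqref{eq:flatten}, $d_{v,u}$ has values in $\{0,1\}$ and is supported in the shaded rectangle $\mcA_{ab}$. So $u\in[v,w]$, a contradiction.

If instead \eqref{eq:2143} holds, take $I=\{a,a',b,b'\}$, so that $\bar v=2143$, and take $u$ with $\bar u=4231$. Then $d_{v,u}$ is the indicator function of $\mcA_{ab}\cup\mcA_{a'b'}$. Again $u\in[v,w]$, a contradiction.
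\end{proof}

The choice of two chains in the next proof follows the proof of \cite[Theorem 4.8]{Aoki}.

\begin{corollary}\label{cor:inject}
Suppose that $X(w_0v)$ is smooth at $e_{w_0w}$. Then $\sigma$ restricts to an injection $Z_{j+1}\to Z_j$ for every $j\ge1$.
\end{corollary}

\begin{proof}
Since $\sigma\tau=\tau\sigma$, we have $\sigma(Z_{j+1})\subseteq Z_j$. Suppose that $z\in Z_{j+1}$ is nonzero and $\sigma z=0$. Then $\tau z=0$ too. Let $(a,b)$ be the lexicographically least pair in the support of $z$. As $\sigma z=0$, the support contains another pair $(a,b')$ with $\sigma(a,b')=\sigma(a,b)$. As $\tau z=0$, it contains another pair $(a',b')$ with $\tau(a',b')=\tau(a,b')$. By minimality, $b<b'$ and $a<a'$.

Deleting both ends of any of these three chains leaves the same nonempty chain. Its first element covers $a$ and $a'$, and its last element is covered by $b$ and $b'$. So $a,a'$ are incomparable, $b,b'$ are incomparable, and $a,a'<_vb,b'$. This is \eqref{eq:2143}, contrary to Lemma~\ref{lem:patterns}.
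\end{proof}

\section{Unshaded Boxes and Kazhdan--Lusztig Polynomials}\label{sec:KL}

In this section, we prove Theorem~\ref{thm:KL}. No smoothness is assumed.

\subsection{A Space of Functions on a Bruhat Interval}

For $v\preceq w$, put $\ell=\ell(w)-\ell(v)$, and write the Kazhdan--Lusztig $R$-polynomial of the pair as $t^\ell-\Delta(v,w)t^{\ell-1}+\cdots$. We use two standard facts, for which see \cite{Dyer} or \cite[Section 2.3]{BGL}. First, $\Delta(v,v)=0$, and for a simple reflection $s$ with $ws\prec w$, the recursion for $R$-polynomials gives
\begin{equation}\label{eq:recursion}
\Delta(v,w)=\begin{cases}
\Delta(vs,ws)&\text{if }vs\prec v,\\
\Delta(v,ws)&\text{if }v\prec vs\text{ and }vs\preceq ws,\\
\Delta(v,ws)+1&\text{if }v\prec vs\text{ and }vs\not\preceq ws.
\end{cases}
\end{equation}
Second, the linear coefficient $[t]P_{v,w}$ is the number of coatoms of $[v,w]$ minus $\Delta(v,w)$. The pairs $(v,w)$ and $(w_0w,w_0v)$ have the same $R$-polynomial \cite[Lemma 2.1]{KL79}, so
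\begin{equation}\label{eq:linear}
[t]P_{w_0w,w_0v}=|E_1|-\Delta(v,w).
\end{equation}

Let $\eps_1,\dots,\eps_n$ be the standard basis of $\CC^n$. For each box, define $f_{pq}:S_n\to\CC^n$ by
\[
f_{pq}(u)=\sum_{i\le p,\ u(i)\le q}\eps_{u(i)},
\]
and put $\omega_p=f_{pn}$.

\begin{definition}
Consider the space of functions $[v,w]\to\CC^n$ modulo constant functions. Let $L(v,w)$ be the subspace spanned by the $f_{pq}$ with $(p,q)$ unshaded.
\end{definition}

The space $L(v,w)$ contains every $\omega_p$. We will show that its dimension is $\Delta(v,w)$.

\begin{lemma}\label{lem:adjacent}
Let $v\preceq w$, and restrict all functions to $[v,w]$.
\begin{enumerate}
\item If $(p-1,q)$ and $(p,q)$ are unshaded, then $f_{pq}-f_{p-1,q}$ is $0$ or $\omega_p-\omega_{p-1}$.
\item If $(p,q-1)$ and $(p,q)$ are unshaded, then $f_{pq}-f_{p,q-1}$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the number $\rho_u(p,q)-\rho_u(p-1,q)$ is independent of $u\in[v,w]$. So $u(p)\le q$ holds for all such $u$ or for none. Accordingly, the difference is always $\eps_{u(p)}$ or always $0$. In (2), for the same reason, it is always $\eps_q$ or always $0$.
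\end{proof}

\begin{lemma}\label{lem:step}
Let $v\preceq w$ and $s=s_{p,p+1}$, with $v\prec vs$ and $ws\prec w$. Then $L(v,ws)$ and $L(vs,w)$ both have dimension $\dim L(v,w)$ if $vs\preceq ws$, and both have dimension $\dim L(v,w)-1$ otherwise.
\end{lemma}

\begin{proof}
Let $J$ be either $[v,ws]$ or $[vs,w]$, and write $L(J)$ for the corresponding space. By the lifting property \cite[Proposition 2.2.7]{BB}, the interval $[v,w]$ is a union of cosets $\{u,us\}$, and each of them meets $J$. Outside row $p$, the three pairs $(v,w)$, $(v,ws)$, $(vs,w)$ have the same unshaded boxes. Let $L'\subseteq L(v,w)$ be spanned by the functions attached to these boxes. These functions are constant on each coset. Hence $\omega_p\notin L'$, and restriction to $J$ is injective on $L'$.

Let $(x,y)$ be one of the three pairs, and let $(p,q)$ be unshaded for it. If $(p-1,q)$ and $(p+1,q)$ were both shaded, we would have
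\[
y(p)\le q<x(p)\quad\text{and}\quad x(p+1)\le q<y(p+1).
\]
This would force $xs\prec x$ and $y\prec ys$, which holds for none of the three pairs. Since $\omega_{p\pm1}\in L'$, Lemma~\ref{lem:adjacent} now gives
\[
L(v,w)=L'\oplus\CC\omega_p,\qquad L(J)=L'|_J+\CC\,\omega_p|_J.
\]
It remains to show that $\omega_p|_J\in L'|_J$ if and only if $vs\not\preceq ws$.

If $vs\preceq ws$, then $J$ contains one of the cosets $\{v,vs\}$ and $\{ws,w\}$. Since $\omega_p$ is not constant on it, $\omega_p|_J\notin L'|_J$.

Suppose that $vs\not\preceq ws$. Then $\rho_{vs}<\rho_{ws}$ at some box, necessarily of the form $(p,q)$. We have $\rho_v\ge\rho_{ws}$ and $\rho_{vs}\ge\rho_w$, while $\rho_v-\rho_{vs}$ and $\rho_{ws}-\rho_w$ have values in $\{0,1\}$. So at $(p,q)$ we must have $\rho_{vs}=\rho_w=r$ and $\rho_v=\rho_{ws}=r+1$ for some $r$. Hence $v(p)\le q<v(p+1)$ and $w(p+1)\le q<w(p)$. It follows that
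\[
\rho_v(p-1,q)=\rho_w(p-1,q)=r,\qquad \rho_v(p+1,q)=\rho_w(p+1,q)=r+1.
\]
Thus $g=f_{p+1,q}-f_{p-1,q}$ lies in $L'$. For $u\in[v,ws]$ we have $\rho_u(p,q)=r+1$, so $g=\omega_p-\omega_{p-1}$ on that interval. For $u\in[vs,w]$ we have $\rho_u(p,q)=r$, so $g=\omega_{p+1}-\omega_p$ there. In both cases $\omega_p|_J\in L'|_J$.
\end{proof}

\begin{proposition}\label{prop:L}
For all $v\preceq w$, we have $\dim L(v,w)=\Delta(v,w)$.
\end{proposition}

\begin{proof}
Both sides vanish when $w$ is the identity, so it suffices to check that $\dim L$ satisfies \eqref{eq:recursion}. If $v\prec vs$, this is Lemma~\ref{lem:step}. If $vs\prec v$, the same lemma applied to the pair $(vs,w)$ gives $\dim L(vs,ws)=\dim L(v,w)$.
\end{proof}

Most unshaded boxes are not needed to span $L(v,w)$.

\begin{lemma}\label{lem:span}
The space $L(v,w)$ is spanned by the $\omega_p$ and the $f_{pq}$ with $(p,q)\in\mcT(v,w)$.
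\end{lemma}

\begin{proof}
Let $(p,q)$ be unshaded. We show that $f_{pq}$ lies in this span by induction on the nonnegative integer $p+q-2\rho_w(p,q)$. If $p$ or $q$ is in $\{0,n\}$, then $f_{pq}$ is constant or equal to $\omega_p$. If $(p,q)$ is coessential, there is nothing to prove. Otherwise, at least one of the following moves is available:
\begin{align*}
&\text{to }(p-1,q)\text{ if }w(p)>q,&&\text{to }(p,q-1)\text{ if }w^{-1}(q)>p,\\
&\text{to }(p+1,q)\text{ if }w(p+1)\le q,&&\text{to }(p,q+1)\text{ if }w^{-1}(q+1)\le p.
\end{align*}
In the first line, $\rho_w$ is unchanged and $\rho_v$ does not increase. In the second, $\rho_w$ increases by one and $\rho_v$ by at most one. So the new box is unshaded, and $p+q-2\rho_w(p,q)$ has dropped by one. We conclude by Lemma~\ref{lem:adjacent}.
\end{proof}

\subsection{Winding Numbers}

\begin{definition}
For an unshaded box $(p,q)$, define a linear form on $\CC^{E_1}$ by
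\[
\theta_{pq}(z)=\sum_{\substack{(a,b)\in E_1\\ a\le p<b,\ v(a)\le q}}z_{ab}.
\]
For $z\in Z_1$, we call $\theta_{pq}(z)$ the \emph{winding number} of $z$ around $(p,q)$.
\end{definition}

To see the reason for the name, draw $\mcG_1(v,w)$ with straight edges and with vertices at the points $(a,v(a))$. The box $(p,q)$ lies in no rectangle $\mcA_{ab}$ with $(a,b)\in E_1$. So the sum runs over the edges that cross the ray $\{p+\frac12\}\times(-\infty,q+\frac12]$.

\begin{proof}[Proof of Theorem~\ref{thm:KL}]
Let $(p,q)$ be unshaded, and suppose that $u$ and $us_{ab}$ lie in $[v,w]$. The vector $f_{pq}(u)-f_{pq}(us_{ab})$ is a combination of $\eps_{u(a)}$ and $\eps_{u(b)}$. Its coordinates sum to $\rho_u(p,q)-\rho_{us_{ab}}(p,q)=0$. Therefore
\begin{equation}\label{eq:edge}
f(u)-f(us_{ab})\in\CC(\eps_{u(a)}-\eps_{u(b)})\qquad\text{for all }f\in L(v,w).
\end{equation}
So each $f\in L(v,w)$ determines a linear form $\Theta_f$ on $\CC^{E_1}$ by
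\[
f(v)-f(vs_{ab})=\Theta_f(a,b)\,(\eps_{v(a)}-\eps_{v(b)}).
\]
Comparing coefficients of $\eps_{v(a)}$ shows that $\Theta_{f_{pq}}=\theta_{pq}$.

The map $f\mapsto\Theta_f$ is injective. Indeed, if $\Theta_f=0$, then $f(u)=f(v)$ for every atom $u$. If $\ell(u)\ge\ell(v)+2$, then $[v,u]$ has at least two coatoms \cite[Lemma 2.7.3]{BB}, and by induction $f$ takes the value $f(v)$ on both. By \eqref{eq:edge}, $f(u)-f(v)$ lies on two distinct lines, so it is zero. Hence $f$ is constant.

By Proposition~\ref{prop:L} and \eqref{eq:linear}, the common kernel of the forms $\Theta_f$ has dimension
\[
|E_1|-\Delta(v,w)=[t]P_{w_0w,w_0v}.
\]
By Lemma~\ref{lem:span}, this kernel is cut out by the forms $\theta_{pn}$ and the forms $\theta_{pq}$ with $(p,q)\in\mcT(v,w)$. Finally, $\theta_{pn}(z)$ is the sum of the first $p$ coordinates of $(\sigma-\tau)z$, so the forms $\theta_{pn}$ cut out $Z_1$.
\end{proof}

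\section{Proof of the Main Theorem}\label{sec:main}

\subsection{Bounding the Codimension}

The next lemma says that a cycle coming from $\mcG_j(v,w)$ can only wind around boxes at which $\delta_w\ge j$.

\begin{lemma}\label{lem:depth}
Let $(v,w)$ be thin, let $(p,q)$ be unshaded, and let $j>\delta_w(p,q)$. Then $\theta_{pq}$ vanishes on $\sigma^{j-1}(Z_j)\subseteq Z_1$.
\end{lemma}

\begin{proof}
Put $r=\rho_v(p,q)=\rho_w(p,q)$ and
\begin{gather*}
U=\{a\le p:v(a)\le q\},\\
V=\{a>p:v(a)\le q\},\qquad V'=\{a\le p:v(a)>q\}.
\end{gather*}
Then $|V|=q-r$ and $|V'|=p-r$, so $\min(|V|,|V'|)=\delta_w(p,q)<j$. If $(a,b)\in R(v,w)$ and $a\in U$, then $b\in U\cup V\cup V'$, because $(p,q)\notin\mcA_{ab}$. So $\theta_{pq}$ is the sum of the coordinates indexed by the edges of $\mcG_1(v,w)$ from $U$ to $V$. Let $\theta'$ be the corresponding sum over the edges from $U$ to $V'$. No other edge leaves $U$, and no edge enters it. Hence $\theta_{pq}+\theta'=0$ on $Z_1$.

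The map $\sigma^{j-1}$ sends a chain $a_0<_v\dots<_va_j$ in $E_j$ to the edge $(a_0,a_1)$. Suppose that $a_0\in U$ and $a_1\in V$. Each $a_i$ with $i\ge1$ exceeds $p$ and lies in $U\cup V\cup V'$ by \eqref{eq:convex}, so it lies in $V$. Thus $|V|\ge j$. Consequently, $\theta_{pq}\circ\sigma^{j-1}=0$ if $|V|<j$. In the same way, $\theta'\circ\sigma^{j-1}=0$ if $|V'|<j$. Either case proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
The pair is thin by Lemma~\ref{lem:patterns}, so the equality is Proposition~\ref{prop:codim}(2). Smoothness gives $P_{w_0w,w_0v}=1$ \cite{KL80}. By Theorem~\ref{thm:KL} and Corollary~\ref{cor:inject}, the map
\[
Z_j\to\CC^{\mcT(v,w)},\qquad z\mapsto\bigl(\theta_{pq}(\sigma^{j-1}z)\bigr)_{(p,q)}
\]
is injective. Lemma~\ref{lem:depth} then gives
\[
\dim Z_j\le\#\{(p,q)\in\mcT(v,w):\delta_w(p,q)\ge j\}.
\]
Summing over $j\ge1$ proves the inequality.
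\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to construct a counterexample to \eqref{eq:M} from each coessential condition that is not an inclusion.

\begin{proposition}\label{prop:counter}
Let $(p,q)\in\Coess(w)$ with $\delta_w(p,q)>0$. Put $r=\rho_w(p,q)$, $m=p+q-r$, and
\[
v=[1,\dots,r,\ q+1,\dots,m,\ r+1,\dots,q,\ m+1,\dots,n].
\]
Then $v\preceq w$, the variety $X(w_0v)$ is smooth at $e_{w_0w}$, and $c(v,w)>0$.
\end{proposition}

\begin{proof}
All four blocks of $v$ are nonempty. Indeed, $r\ge1$ since $w(p)\le q$; we have $r<p$ and $r<q$ by hypothesis; and $n-m=\#\{i>p:w(i)>q\}\ge1$ since $w(p+1)>q$. Writing $x_+=\max(x,0)$, a direct count gives
\[
\rho_v(p',q')=\min\bigl(p',\ q',\ r+(p'-p)_++(q'-q)_+\bigr).
\]
A rank function increases by $0$ or $1$ when a coordinate increases by one. Hence $v\preceq u$ if and only if $\rho_u(p,q)\le r$. In particular, $v\preceq w$. Since $\rho_{w_0u}(p,n-q)=p-\rho_u(p,q)$, we also get
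\begin{equation}\label{eq:single}
X(w_0v)=\{F_\bullet:\dim(F_p\cap\CC^{n-q})\ge p-r\}.
\end{equation}
The point $e_{w_0w}$ lies in the open subset where equality holds. This subset is the preimage of a parabolic orbit in a Grassmannian, so it is smooth.

By Proposition~\ref{prop:codim}(1), it now suffices to find a cycle in $\mcG_1(v,w)$. Consider the two saturated chains
\begin{gather*}
r<_vr+1<_v\dots<_vp<_vm+1,\\
r<_vp+1<_v\dots<_vm<_vm+1.
\end{gather*}
They are distinct and have the same ends, so we need only show that the rectangles of their cover relations are shaded. For the first chain, these rectangles consist of the boxes
\[
(r,q')\ \ (r\le q'\le q),\qquad(r+i,q+i)\ \ (0<i<p-r),\qquad(p',m)\ \ (p\le p'\le m).
\]
At each of them, $\rho_v$ equals the row index. For a box of the first kind, $w(p)\le q$ gives
\[
\rho_w(r,q')\le\rho_w(p-1,q)=r-1.
\]
Since $w^{-1}(q+1)>p$, we have $\rho_w(p,q+1)=r$. So for a box $(p',q')$ of the second or third kind,
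\[
\rho_w(p',q')\le r+(p'-p)_++(q'-q-1)=p'-1.
\]
Thus all these boxes are shaded. Replacing $(v,w,p,q)$ by $(v^{-1},w^{-1},q,p)$ preserves the hypotheses, transposes the picture and exchanges the two chains. So the rectangles of the second chain are shaded too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:GR}, conditions (2) and (3) are both equivalent to the vanishing of $\delta_w$ on $\Coess(w)$. If $\delta_w$ does not vanish there, then (1) fails by Proposition~\ref{prop:counter}. Suppose that it does vanish, and let $v\preceq w$. If $X(w_0v)$ is smooth at $e_{w_0w}$, then $c(v,w)=0$ by Theorem~\ref{thm:codim}. Otherwise, $c(v,w)>0$ by Theorem~\ref{thm:aoki}. This proves (1).
\end{proof}

\begin{remark}\label{rem:sharp}
The bound in Theorem~\ref{thm:codim} is attained. Take $n=4k$, $p=q=2k$ and $r=k$. Let $v$ be given by the formula in Proposition~\ref{prop:counter}, and let $w=w_0v$. Then $\Coess(w)=\{(2k,2k)\}$ and $\delta_w(2k,2k)=k$, so the proposition applies and $c(v,w)\le k$. By \eqref{eq:single}, $R(v,w)$ contains all pairs $a<_vb$ except those with $a\le k$ and $b>3k$. Each of the two maximal chains of $<_v$ therefore gives a directed path in $\mcG_k(v,w)$ from $(1,k)$ to $(3k+1,4k)$. So $Z_k\ne0$, and $Z_j\ne0$ for all $j\le k$ by Corollary~\ref{cor:inject}. Hence $c(v,w)=k$.

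In these examples $w_0w=v$, so $X(w)$ is also smooth at $e_v$. Thus smoothness of $X(w)$ along $C(v)$ does not imply \eqref{eq:M}.
\end{remark}

\begin{remark}\label{rem:D4}
The factorial case of \eqref{eq:M} does not extend to all simply laced groups. Let $G=\operatorname{SO}_8$, with positive roots $\eps_i\pm\eps_j$ for $i<j$, and let $\pi:G/B\to Q\subset\mathbb P^7$ be the projection to the quadric. Let $v$ be the reflection in $\eps_1-\eps_2$, and let $w=w_0v$. Then $X(w)=X(w_0v)$ is the preimage of the tangent hyperplane section of $Q$ at its $B$-fixed point. That section is a cone over a smooth quadric of dimension four, so it is locally factorial, and $\pi(e_v)$ is not its vertex. Hence $X(w)$ is factorial, and $X(w_0v)$ is smooth at $e_{w_0w}=e_v$.

The roots of $\mathfrak b_v$ are the positive roots other than $\eps_1-\eps_2$. The conormal space $N$ is the nilpotent radical of $\mathfrak b_v$ modulo the root space of $\eps_1+\eps_2$. Give $\eps_1,\dots,\eps_4$ the degrees $2,2,1,0$. Then $\mathfrak b_v$ has dimension four in each of the degrees $0$, $1$ and $2$. It acts on the eight-dimensional space $N/N_{\ge3}$ through the eight-dimensional quotient $\mathfrak b_v/(\mathfrak b_v)_{\ge2}$. An element $x_1+x_2$ of $N/N_{\ge3}$, with $x_i$ of degree $i$, is annihilated by $x_1$. So a generic orbit there has dimension at most seven, and $B_v$ has no open orbit in $N$.
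\end{remark}

\begin{thebibliography}{99}

\bibitem{Aoki} D. R. Aoki, \emph{On open Borel orbits in conormal bundles to Schubert cells}, arXiv:2610.35923 (2026).

\bibitem{BGL} G. T. Barkley, C. Gaetz and T. Lam, \emph{Combinatorial invariance for the coefficient of $q$ in Kazhdan--Lusztig polynomials}, arXiv:2601.07793 (2026).

\bibitem{BilleyBraden} S. C. Billey and T. Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials from patterns}, Transform. Groups \textbf{8} (2003), 321--332.

\bibitem{BW} S. C. Billey and G. S. Warrington, \emph{Maximal singular loci of Schubert varieties in $SL(n)/B$}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3915--3945.

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BMB} M. Bousquet-M\'elou and S. Butler, \emph{Forest-like permutations}, Ann. Comb. \textbf{11} (2007), 335--354.

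\bibitem{Dyer} M. J. Dyer, \emph{On coefficients of $q$ in Kazhdan--Lusztig polynomials}, in: Algebraic Groups and Lie Groups, Cambridge University Press, 1997, 189--194.

\bibitem{Fulton} W. Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. \textbf{65} (1992), 381--420.

\bibitem{GR} V. Gasharov and V. Reiner, \emph{Cohomology of smooth Schubert varieties in partial flag manifolds}, J. London Math. Soc. (2) \textbf{66} (2002), 550--562.

\bibitem{GLS} C. Gei\ss, B. Leclerc and J. Schr\"oer, \emph{Rigid modules over preprojective algebras}, Invent. Math. \textbf{165} (2006), 589--632.

\bibitem{HLSS} A. Hultman, S. Linusson, J. Shareshian and J. Sj\"ostrand, \emph{From Bruhat intervals to intersection lattices and a conjecture of Postnikov}, J. Combin. Theory Ser. A \textbf{116} (2009), 564--580.

\bibitem{KL79} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

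\bibitem{KL80} D. Kazhdan and G. Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. \textbf{36} (1980), 185--203.

\bibitem{LS} V. Lakshmibai and C. S. Seshadri, \emph{Singular locus of a Schubert variety}, Bull. Amer. Math. Soc. \textbf{11} (1984), 363--366.

\bibitem{Lapid} E. Lapid, \emph{A greedy open-orbit criterion for solvable algebraic group actions, with applications to Lusztig's nilpotent varieties}, arXiv:2608.14413 (2026).

\bibitem{LM18} E. Lapid and A. M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. \textbf{339} (2018), 113--190.

\bibitem{LM25} E. Lapid and A. M\'inguez, \emph{A binary operation on irreducible components of Lusztig's nilpotent varieties II: applications and conjectures for representations of $GL_n$ over a non-archimedean local field}, Pure Appl. Math. Q. \textbf{21} (2025), 813--863.

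\bibitem{Patimo} L. Patimo, \emph{A combinatorial formula for the coefficient of $q$ in Kazhdan--Lusztig polynomials}, Int. Math. Res. Not. IMRN (2021), 3203--3223.

\bibitem{Sjostrand} J. Sj\"ostrand, \emph{Bruhat intervals as rooks on skew Ferrers boards}, J. Combin. Theory Ser. A \textbf{114} (2007), 1182--1198.

\bibitem{TW} E. Tsukerman and L. Williams, \emph{Bruhat interval polytopes}, Adv. Math. \textbf{285} (2015), 766--810.

\end{thebibliography}

\end{document}
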